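\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tW}{\tilde W}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\IB}{\mathcal{I}\setminus\mathcal{B}}
\allowdisplaybreaks

\title{The Secure Storage Capacity\\ of a Noisy DNA Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Vippathalla and Kashyap found the secure storage capacity of a DNA wiretap channel in which molecules are shuffled and sampled but never corrupted, and left the noisy case open. We give a single-letter formula for the case in which the molecules seen by Bob and by Eve pass through arbitrary discrete memoryless channels before sampling. It holds for every molecule length parameter, all sampling distributions and every rate of shared key. No ordering between the two channels is assumed, and a strong converse holds. For insertion and deletion errors we obtain the capacity as a limit with an explicit rate of convergence.
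\end{abstract}

\section{Introduction}
A DNA storage system writes data onto many short molecules and keeps them together in a pool. A reader recovers a random sample of the molecules, in no particular order and with errors. When the data is confidential, one wants an authorized reader, Bob, to recover it while an unauthorized reader, Eve, learns nothing.

Vippathalla and Kashyap \cite{VK} observed that secret PCR primers let Bob sample the pool more thoroughly than Eve, and that wiretap coding turns this advantage into information-theoretic security. They considered $M$ error-free binary molecules of length $\beta\log M$. If Bob and Eve miss a molecule with probabilities $p_0\le q_0$, they showed that the secure storage capacity is $(1-1/\beta)(q_0-p_0)$. They named substitution errors, and then insertions and deletions, as directions for future work.

\subsection{Main contribution}
We determine the secure storage capacity for every pair of discrete memoryless channels (DMCs), without a key (Theorem~\ref{thm:main}) and with one (Theorem~\ref{thm:key}). Noise makes secure storage possible even when Eve samples more molecules than Bob. Also, the unknown order of the molecules serves as wiretap randomness: an eavesdropper whose channel has capacity below $1/\beta$ causes no loss of rate.

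The main difficulty is the converse. An optimal wiretap code may add artificial noise that Bob does not decode, and we must show that this noise cannot also serve to index the molecules. For this we extract from an arbitrary code a short description of the local law of a molecule, one that the reader can essentially decode (Lemma~\ref{lem:gen}). This description plays the role of the index.

\subsection{Related work}
Shomorony and Heckel \cite{SH} introduced the shuffling-sampling channel and found its capacity with binary symmetric noise in a low-noise range. Weinberger and Merhav \cite{WM} gave bounds for general DMCs with multiple reads. Recently, Liu and Raviv \cite{LR} showed that the shuffling channel with a binary symmetric channel (BSC) of crossover probability $\varepsilon$ has capacity $[1-h(\varepsilon)-1/\beta]^+$ for all $\beta$. These papers have no eavesdropper. For ordered symbols, the secrecy capacity is due to Csisz\'ar and K\"orner \cite{CK}, and with a shared key to Kang and Liu \cite{KL}. We know of no earlier capacity result that combines shuffling, noise and secrecy.

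We use several known ideas: superposition coding and the sum identity of \cite{CK}, the resolvability estimate of \cite{HK}, the passage from weak to strong secrecy of \cite{MW}, and conditioning on a few variables to weaken correlations \cite{RT}. Lemma~\ref{lem:gen} produces an approximate common part in the sense of G\'acs and K\"orner \cite{GK}, and is related in spirit to Austin's decomposition into concentrated measures \cite{Austin}. Its proof uses local stationarity of resampling dynamics \cite{LMRRW} and low-degree approximation of noise-stable functions \cite{KOS}.

\subsection{Notation}
Logarithms are to base $2$, $h$ is the binary entropy function, $[x]^+=\max\{x,0\}$, and $[n]=\{1,\dots,n\}$. We write $\imath(\cdot\,;\cdot|\cdot)$ for information density and $d_H$ for Hamming distance. Let $r\ge2$ bound the alphabet sizes, and put $\omega(s)=h(\min\{s,1/2\})+s\log r$. We use two standard facts.
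\begin{itemize}
\item (Fano) If two strings of length $n$ satisfy $\E\, d_H\le sn$, then each has entropy at most $n\omega(s)$ given the other.
\item (Marton \cite{Marton}) A law $\nu$ and a product law $\nu'$ on $n$ coordinates have a coupling with $\E\, d_H\le\sqrt{n\KL(\nu\|\nu')}$. The case $n=1$ follows from Pinsker's inequality.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:model} gives the model and the main theorem. Section~\ref{sec:key} adds a shared key. Section~\ref{sec:proofs} contains the proofs, with two lemmas deferred to the appendices, and Section~\ref{sec:disc} discusses what remains open.

\section{A Noisy DNA Storage Wiretap Channel Model}\label{sec:model}
Alice maps a uniform message $W$ of $\lfloor MLR\rfloor$ bits, possibly at random, to a multiset of $M$ molecules in $\mc X^L$. Here $L/\log M\to\beta\in(0,\infty)$. On Bob's side, each molecule passes once through a DMC $P_{Y|X}$, and the result is output $n$ times with probability $p_n$, independently across molecules. Bob receives the multiset $\mathsf Y$ of outputs. Eve receives a multiset $\mathsf Z$, produced in the same way from a DMC $P_{Z|X}$ and a distribution $(q_0,q_1,\dots)$. All alphabets are finite.

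Only the two marginal channels matter, so Bob and Eve may share some errors, such as those made in synthesis. With noiseless DMCs this is the model of \cite{VK}. With Bernoulli sampling, each side is the noisy shuffling-sampling channel of \cite{SH}.

A rate $R$ is achievable if, for some sequence of codes, Bob's error probability and $I(W;\mathsf Z)$ both tend to $0$ as $M\to\infty$. The secure storage capacity $C_s$ is the supremum of achievable rates.

\begin{theorem}[\cite{VK}]\label{thm:VK}
For noiseless binary channels with $\beta>1$ and $q_0\ge p_0$, we have $C_s=(1-1/\beta)(q_0-p_0)$.
\end{theorem}

Put $b=1/\beta$, $\bar p=1-p_0$, $\bar q=1-q_0$ and $\mu=\min\{\bar p,\bar q\}$. For a Markov chain $V-U-X-(Y,Z)$ with the given channels, define
\[
J=[I(U;Y)-b]^+,\qquad D=I(U;Y|V)-I(U;Z|V).
\]
By the support lemma, as in \cite{CK}, we may take $|\mc V|\le|\mc X|+3$ and $|\mc U|\le|\mc X|^2+4|\mc X|+3$ throughout. In particular, the maxima below are attained.

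\begin{theorem}\label{thm:main}
For all DMCs, all sampling distributions and all $\beta>0$,
\begin{equation}\label{eq:main}
C_s=\max_{V-U-X}\Big\{[q_0-p_0]^+J+\mu\min\{J,D\}\Big\}.
\end{equation}
No larger rate is possible even if we ask only that the error probability stay bounded away from $1$ and that $I(W;\mathsf Z)=o(ML)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

The first term in \eqref{eq:main} comes from Bob's advantage in sampling, and the second from his advantage in noise. For noiseless channels $D=0$, and we recover Theorem~\ref{thm:VK}. For BSCs of capacities $c_{\rm m}$ (Bob) and $c_{\rm w}$ (Eve), we have $J\le[c_{\rm m}-b]^+$ and, by \cite{CK}, $D\le[c_{\rm m}-c_{\rm w}]^+$. Both bounds are attained by a uniform $U=X$, with $V$ constant or $V=X$. Hence
\[
C_s=[q_0-p_0]^+[c_{\rm m}-b]^++\mu\,[c_{\rm m}-\max\{b,c_{\rm w}\}]^+ .
\]

\section{The Noisy Model with a Shared Key}\label{sec:key}
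Now let Alice and Bob share a uniform key $K$ of $\lfloor MLR_K\rfloor$ bits, independent of $W$, which both may use. Denote the resulting capacity by $C_s(R_K)$.

Call $(\sigma,\tau)$ \emph{admissible} for a chain $V-U-X$ if
\[
\sigma,\tau\ge0,\qquad \sigma\le[I(V;Y)-b]^+,\qquad \sigma+\tau\le J .
\]
Associate with it a storage rate $\rho$ and a leakage rate $\ell$:
\begin{equation}\label{eq:pair}
\rho=\bar p(\sigma+\tau),\qquad \ell=\mu\sigma+\bar q\,[\tau-D]^+ .
\end{equation}
Let $\mc A$ be the convex hull of all these pairs $(\rho,\ell)$.

\begin{theorem}\label{thm:key}
For all parameters,
\begin{equation}\label{eq:key}
C_s(R_K)=\max_{(\rho,\ell)\in\mc A}\min\{\rho,\ \rho-\ell+R_K\},
\end{equation}
and the converse holds in the strong form of Theorem~\ref{thm:main}. If $q_0\ge p_0$ or $R_K=0$, then
\begin{equation}\label{eq:closed}
C_s(R_K)=\max_{V-U-X}\min\{\bar pJ,\ R_K+[q_0-p_0]^+J+\mu D\}.
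\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

The result extends to insertions and deletions. Suppose that, on each side, every letter is independently replaced by a random string of length at most $r_0$, possibly empty, whose law depends only on that letter. A read is the concatenation of these strings. Blocks of $m$ letters then define two DMCs. Let $C^{[m]}(R_K)$ be $1/m$ times the value of \eqref{eq:key} for these DMCs, with $b$ and $R_K$ multiplied by $m$.

\begin{corollary}\label{cor:indel}
For this model and every $m\ge1$, we have $|C_s(R_K)-C^{[m]}(R_K)|\le\frac2m\log(r_0m+1)$.
\end{corollary}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:key}}\label{sec:proofs}
Formula \eqref{eq:main} is \eqref{eq:closed} at $R_K=0$, since $[q_0-p_0]^+=\bar p-\mu$. We first deduce \eqref{eq:closed} from \eqref{eq:key}.

In \eqref{eq:closed} we may assume $D\ge0$, because replacing $V$ by $U$ keeps $J$ and makes $D=0$. The right side of \eqref{eq:closed} is then attained in \eqref{eq:key} by $(\sigma,\tau)=(0,J)$ if $q_0\ge p_0$, and by $(0,\min\{J,D\})$ if $q_0<p_0$ and $R_K=0$.

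Conversely, every pair \eqref{eq:pair} has $\ell\ge\mu(\sigma+\tau-D)$. Hence $\rho\le\bar pJ$ and $\rho-\ell\le(\bar p-\mu)J+\mu D$. In a convex combination, chains with $J=0$ contribute $\rho=0$ and $\ell\ge0$. Merge the other chains by adjoining the mixing variable to $V$ and $U$. This averages $D$ and gives at least the average of $J$. So every point of $\mc A$ has $\rho\le\bar pJ$ and $\rho-\ell\le(\bar p-\mu)J+\mu[D]^+$ for a single chain, which gives \eqref{eq:closed}.

It remains to prove \eqref{eq:key}.

\subsection{Achievability part}
Fix a point of $\mc A$ with $\rho>0$, and a small $\gamma>0$. Split the pool into $n=L^2$ sub-pools of $N=\lfloor M/n\rfloor$ molecules, so that $\log N/L\to b$. The point is a convex combination of at most three pairs \eqref{eq:pair}, and we assign sub-pools to these pairs in the corresponding proportions.

Each molecule starts with a label of length $\lceil\sqrt L\rceil$ that names its sub-pool. Leftover molecules, and sub-pools of rate zero, get the label ``unused'' followed by a fixed string. Bob's DMC has positive capacity, so the labels can be coded with error probability $2^{-\Omega(\sqrt L)}$. The remaining $L'=L-o(L)$ letters are used as follows.

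\subsubsection{The code in one sub-pool}
Write $x=I(V;Y)$, $y=I(U;Y|V)$, $z=I(U;Z|V)$ and $b'=[b-x]^+$. We may assume $\tau\le y-b'$. For $x\le b$ this follows from admissibility. For $x>b$ and $\tau>y$, pass to $(\sigma+\tau-y,\,y)$, which keeps $\rho$ and does not increase $\ell$. If $\tau=0$ we may also take $U=V$. Put $d=y-b'-\tau\ge0$, and choose sets with
\[
\log|\mc S|=\lfloor L[\sigma-\gamma]^+\rfloor,\qquad
\log|\mc T|=\lfloor L[\tau-\gamma]^+\rfloor,\qquad
\log|\mc D|=\lfloor Ld\rfloor .
\]
Partition the indices $[N]$ into groups with sizes in $[N',2N')$, where $N'=\min\{N,\lfloor2^{Lb'}\rfloor\}$. Either all groups are singletons or $|\mc S|=1$.

For each group $g$ and each $s\in\mc S$, draw a cloud center $\mathbf v(g,s)$ from $P_V^{L'}$. For each $j\in g$, $t\in\mc T$ and $w\in\mc D$, draw a satellite $\mathbf u(j,s,t,w)$ from $P_{U|V}^{L'}(\cdot|\mathbf v(g,s))$.

The sub-pool stores a uniform bit string $\Psi=(\Psi_1,\Psi_2)$. Outer codes of minimum distance at least $(p_0+\gamma)N$ map $\Psi_1$ to $(s_j)\in\mc S^N$ and $\Psi_2$ to $(t_j)\in\mc T^N$. By the Gilbert--Varshamov bound, we can give $\Psi$ at least $NL(\rho-O(\gamma))$ bits, of which $\Psi_1$ has at most $\bar pN\log|\mc S|$. Molecule $j$ is obtained by passing $\mathbf u(j,s_j,t_j,w_j)$ through $P_{X|U}$, with independent uniform $w_j$.

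\subsubsection{Reliability}
The total number of satellites has exponential rate at most $x+y-\gamma$. The number in one cloud has rate at most $y-\gamma$, or equals $1$ when $\tau=0$. So joint typicality decoding recovers $(j,s_j,t_j)$ from a read with error probability $2^{-\Omega(L)}$, on average over the codebook. By Markov's inequality, a bound of this form, averaged over $j$ and $\Psi$, holds for all but an $o(1)$ fraction of codebooks.

Bob decodes every read, and erases an index that receives no value or conflicting values. The expected number of wrongly decoded molecules in the whole pool is $M2^{-\Omega(\sqrt L)}=o(N)$, and each spoils at most two indices. With probability $1-o(1)$, every sub-pool has at most $(p_0+\gamma/4)N$ unsampled molecules and at most $\gamma N/4$ spoiled indices. All the outer codes then decode correctly.

\subsubsection{Leakage}
Give Eve, for each group, one copy of the read of each sampled member, in uniformly random order. Call this observation $\mathsf Z'$. She can simulate $\mathsf Z$ from these observations.

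The observation depends on $\Psi_1$ only through the sampled $s_j$. Together with the bound on the length of $\Psi_1$, this gives $I(\Psi_1;\mathsf Z')\le\mu N\log|\mc S|$.

Now fix $\Psi$ and a group $g$. Let $\nu_g$ be the law of the read of a uniformly chosen member, and let $\nu_g^0=P_{Z|V}^{L'}(\cdot|\mathbf v(g,s))$, which depends only on $\Psi_1$. Each outcome of $k$ draws without replacement from $g$ is at most $e^k$ times as likely as it is with replacement. So the joint law of $k$ reads is at most $e^k\nu_g^{\otimes k}$, and each read has marginal $\nu_g$. Therefore
\[
I(\Psi_2;\mathsf Z'|\Psi_1)\le\sum_g\bar q\,|g|\,\big(\log e+\E\,\KL(\nu_g\|\nu_g^0)\big).
\]
The law $\nu_g$ is a uniform mixture over $|g||\mc D|$ satellites that are i.i.d.\ given their cloud center. Averaging over the codebook and applying Jensen's inequality, as in \cite{HK}, gives
\[
\E\,\KL(\nu_g\|\nu_g^0)\le\E\log\Big(1+\frac{2^{\imath(U^{L'};Z^{L'}|V^{L'})}}{|g||\mc D|}\Big)\le L[z-b'-d]^++o(L).
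\]
Here $z-b'-d=\tau-D$. By Markov's inequality, a fraction of codebooks bounded away from zero has $I(\Psi;\mathsf Z')\le NL(\ell+\gamma)$. Fix such a codebook that is also reliable.

\subsubsection{Strong secrecy and the key}
Let $\Psi$ and $\mathsf Z'$ now refer to the whole pool, and $(\rho,\ell)$ to the chosen point of $\mc A$. Then $\Psi$ has $k\ge ML(\rho-O(\gamma))$ bits.

The variable $-\log P(\Psi|\mathsf Z')$ has mean at least $k-ML(\ell+2\gamma)$. It is a sum of $n$ independent nonnegative terms, each with second moment $O(N^2L^2)$. The Chernoff bound, with $e^{-u}\le1-u+u^2/2$, shows that it exceeds $k-ML(\ell+3\gamma)$ except with probability $2^{-\Omega(n)}$.

Let $W_1$ be the first $k'=[\lfloor k-ML(\ell+4\gamma)\rfloor]^+$ bits of $G\Psi$, where $G$ is an invertible binary matrix. For uniformly random $G$ this is a two-universal hash. By the leftover hash lemma \cite{RW}, for some $G$ the pair $(W_1,\mathsf Z')$ is within $2^{-\Omega(L^2)}$ in total variation of the product of its marginals. Since $k'=2^{O(L)}$, it follows that $I(W_1;\mathsf Z')\to0$.

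Alice takes $W=(W_1,W_2)$, where $W_2$ has $\min\{k-k',\lfloor MLR_K\rfloor\}$ bits. She sets $G\Psi$ equal to $W_1$, followed by $W_2$ padded with key bits, followed by random bits. Then $\Psi$ is uniform and independent of $W_2$, so $I(W;\mathsf Z')=I(W_1;\mathsf Z')\to0$. The rate is at least $\min\{\rho,\rho-\ell+R_K\}-O(\gamma)$.

\subsection{Converse part}
Take codes of rate $R$ with success probability at least $2c_0>0$ and with $I(W;\mathsf Z)=o(ML)$. Put $\tW=(W,K)$ and fix a small $\epsilon>0$. Below, $\delta$ denotes any quantity that tends to $0$ when $M\to\infty$ and then $\epsilon\to0$.

\subsubsection{Reduction to exchangeable sequences}
List the molecules in uniformly random order as $\bX_1,\dots,\bX_M$. They are exchangeable given $\tW$. Let $\bY_i^\circ$ be Bob's noisy version of $\bX_i$, replaced by an erasure if it is not sampled. Define $\bZ_i^\circ$ likewise.

The optimal decoder based on $K$ and the multiset of the $\bY_i^\circ$ succeeds with probability at least $2c_0$. So, with probability at least $c_0$, its conditional success probability given $\tW$ and the pool is at least $c_0$. Condition on this event from now on. Exchangeability is preserved, $H(W|K)\ge MLR-O(1)$, and still $I(W;\mathsf Z)=o(ML)$.

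Given $\tW$ and the molecules, the $\bY_i^\circ$ are independent, and conditioning on success changes their law by a divergence of at most $\log(1/c_0)$. Marton's inequality couples $\bY^\circ_{[M]}$ to a correctly decoded sequence that differs from it in $O(\sqrt M)$ molecules on average. Hence $H(W|\bY^\circ_{[M]},K)=o(ML)$.

By exchangeability, the order of $\bZ^\circ_{[M]}$ carries no information about $W$. Its unerased entries form a multiset with the same support as $\mathsf Z$, and with multiplicities summing to at most $M$. Given $\mathsf Z$, there are at most $2^M$ such multisets. Therefore
\[
I(\tW;\bZ^\circ_{[M]})\le I(W;\mathsf Z)+M+MLR_K .
\]

Finally, degrade Bob's DMC by replacing each output letter by a uniform letter with probability $\epsilon$. This costs at most $ML\omega(\epsilon)$ bits of mutual information, and it cannot increase the right side of \eqref{eq:key}. We may therefore assume that Bob's transition probabilities are at least $\epsilon/r$, and that
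\begin{equation}\label{eq:start}
R\le\frac{I(\tW;\bY^\circ_{[M]})}{ML}+\delta,\qquad
R-R_K\le\frac{I(\tW;\bY^\circ_{[M]})-I(\tW;\bZ^\circ_{[M]})}{ML}+\delta .
\end{equation}

\subsubsection{Reduction to one molecule}
The numbers $h_k=H(\bX_{k+1}|\bX_{[k]})$ are nonincreasing and at most $L\log r$. Let $N_0=\lfloor\epsilon^2M\rfloor$. By the pigeonhole principle, some $k$ with $k+N_0\le2\epsilon M$ has $h_k-h_{k+N_0}\le\epsilon L\log r$. Put $C=\bX_{[k]}$, and call the next $N_0$ molecules \emph{spare}.

Let $i$ be uniform on $\{k+N_0+1,\dots,M\}$. Define
\[
T=\big(i,\ (\bY_j^\circ)_{k+N_0<j<i},\ (\bZ_j^\circ)_{j>i}\big),\qquad A=(T,\tW),\qquad \bX=\bX_i,
\]
and let $\bY,\bZ$ be the unerased outputs for $\bX$. Removing the first $k+N_0$ molecules and conditioning on $C$ changes the informations in \eqref{eq:start} by $O(\epsilon ML)$. The chain rule and the sum identity of \cite{CK}, applied to the remaining molecules, give
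\begin{equation}\label{eq:one}
LR\le\bar p\,I(A;\bY|C)+\delta L,\qquad
L(R-R_K)\le\bar p\,I(\tW;\bY|T,C)-\bar q\,I(\tW;\bZ|T,C)+\delta L .
\end{equation}

Short hints about $A$ do not help to predict $\bY$. Indeed, let $S$ be generated from $(C,A)$ and take at most $2^M$ values. Each spare molecule has the same joint law with $(C,S)$ as $\bX$ does. Hence
\[
M\ge I(S;\text{spare molecules}\,|\,C)\ge N_0\big(h_{k+N_0}-H(\bX|C,S)\big).
\]
Since $H(\bX|C)=h_k$, this gives
\begin{equation}\label{eq:hint}
I(S;\bY|C)\le I(S;\bX|C)\le\epsilon L\log r+M/N_0\le\delta L .
\end{equation}
The next lemma, proved from \eqref{eq:hint} in Appendix~\ref{app:index}, is where the cost $b$ of shuffling enters.

\begin{lemma}\label{lem:index}
Let $\pi$ be generated from $(C,A,\bX)$ and take at most $2^{L^c}$ values, where $c$ does not depend on $M$. Then
\[
\E\big[\min\{\imath(\pi;\bY|C),\,Lb\}-\imath(\pi;\bY|C,A)\big]^+\le\delta L .
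\]
\end{lemma}

\subsubsection{Extracting an index}
The following lemma holds for arbitrary random variables. It is proved in Appendix~\ref{app:gen}.

\begin{lemma}\label{lem:gen}
For every $\epsilon>0$ and $r$ there is a $c$ such that the following holds for $L\ge c$. Let $C$ be finite-valued, let $\bX$ be a random string of length $L$, and let $\bY$ be its output through a DMC with at most $r$ output letters. Then there is a $\pi$ taking at most $2^{L^c}$ values, with $(C,\pi)-\bX-\bY$, such that
\[
I(C;\bY|\pi)\le\epsilon L,\qquad I(\pi;\bX|C,\bY)\le\epsilon L .
\]
\end{lemma}

Apply it to Eve's DMC, with $(C,T)$ in place of $C$, to generate $\pi_1$ from $(C,T,\bX)$. Then apply it to Bob's DMC, with $(C,A,\pi_1)$ in place of $C$, to generate $\pi_2$. Put $\pi=(\pi_1,\pi_2)$.

From now on, all information quantities are conditioned on $C$. The four quantities
\begin{equation}\label{eq:small}
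I(T;\bZ|\pi_1),\quad I(\tW;\pi_1|T,\bZ),\quad I(A;\bY|\pi),\quad I(\pi_2;\bX|A,\pi_1,\bY)
\end{equation}
are at most $\epsilon L$. For the second, note that it is at most $I(\tW,\bX;\pi_1|T,\bZ)=I(\bX;\pi_1|T,\bZ)$.

Given $(C,A,\pi,\bX)$, the densities $\imath(\pi_1;\bY)$ and $\imath(\pi;\bY)$ are functions of the independent letters of $\bY$. Changing one letter changes them by at most $2\log(r/\epsilon)$. By the Efron--Stein inequality, their conditional standard deviations are $o(L)$. Let $\Theta$ record, for each of the two, whether its conditional mean is at least $Lb$.

The variable $\Theta$ takes four values and is a function of $(C,A,\pi,\bX)$, so conditioning on it preserves the channels. Adding it to the conditioning changes an information density by a signed sum of four terms of the form $\log P(\Theta|\cdot)$. This change is $O(1)$ in mean absolute value.

Condition on a value of $\Theta$, and define
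\begin{gather*}
Lt=I(T;\bY),\quad Lu=I(\tW;\bY|T),\quad Lv=I(\tW;\bZ|T),\quad L\Delta=I(\tW;\pi_1|T),\\
Lx=I(\pi_1;\bY),\quad Lg_1=I(\pi_1;\bY|A),\quad Lg_2=I(\pi_2;\bY|A,\pi_1).
\end{gather*}
Put $B=t+u+g_1+g_2=I(A,\pi;\bY)/L$. Write $f\lesssim f'$ if the average of $[f-f']^+$ over $\Theta$ is at most $\delta$. The quantities in \eqref{eq:small}, divided by $L$, are all $\lesssim0$.

By the choice of $\Theta$, the minimum in Lemma~\ref{lem:index} commutes with the expectation given $\Theta$, up to $o(L)$ on average. Applied to $\pi_1$, that lemma gives $\min\{x,b\}\lesssim g_1$. Applied to $\pi$, together with the third quantity in \eqref{eq:small}, it gives $\min\{B,b\}\lesssim g_1+g_2$. Equivalently,
\begin{equation}\label{eq:idx}
x-g_1\lesssim[x-b]^+,\qquad t+u\lesssim[B-b]^+ .
\end{equation}
The chain rule also gives
\begin{equation}\label{eq:x}
x\le t+u+g_1,\qquad x\le t+I(\pi_1;\bY|T)/L\le t+\Delta+g_1 .
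\end{equation}

For Eve, expanding $I(\tW;\bZ,\pi_1|T)$ in two ways gives
\[
I(\tW;\bZ|T,\pi_1)=L(v-\Delta)+I(\tW;\pi_1|T,\bZ).
\]
Moreover,
\[
I(\pi_2;\bZ|A,\pi_1)\le I(\pi_2;\bX|A,\pi_1)=Lg_2+I(\pi_2;\bX|A,\pi_1,\bY).
\]
With \eqref{eq:small}, these yield
\begin{equation}\label{eq:eve}
0\lesssim v-\Delta,\qquad I(A,\pi_2;\bZ|\pi_1)/L\lesssim v-\Delta+g_2 .
\end{equation}

\subsubsection{Single-letterization}
Still conditioning on $\Theta$, let $l$ be uniform on $[L]$. In terms of the letters of $\bX,\bY,\bZ$, set
\[
V=(l,C,\pi_1,Y_1^{l-1},Z_{l+1}^L),\qquad U=(V,A,\pi_2),\qquad X=X_l .
\]
The chain rule gives $I(V;Y)\ge x$ and $I(U;Y)\ge B$. The sum identity gives $LD=I(A,\pi_2;\bY|\pi_1)-I(A,\pi_2;\bZ|\pi_1)$. The first of these two terms is $L(B-x)$, so by \eqref{eq:eve},
\[
t+u+g_1-x-(v-\Delta)\lesssim D .
\]

Choose $\sigma=[x-g_1]^+$ and $\tau=t+u-\sigma$. By \eqref{eq:x}, $\tau\ge0$ and $\sigma\le t+\Delta$. Also $[\tau-D]^+\lesssim v-\Delta$. The pair \eqref{eq:pair} therefore satisfies
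\[
\rho=\bar p(t+u),\qquad \ell\lesssim\mu(t+\Delta)+\bar q(v-\Delta)\le\bar pt+\bar qv .
\]
By \eqref{eq:idx}, $(\sigma,\tau)$ becomes admissible after we decrease its entries by amounts that are $\lesssim0$. This does not increase $\ell$.

Now average over $\Theta$. We obtain a point $(\rho,\ell)\in\mc A$ with
\[
\rho\ge\bar p\,\E[t+u]-\delta,\qquad \rho-\ell\ge\bar p\,\E u-\bar q\,\E v-\delta .
\]
Conditioning on $\Theta$ changes the informations in \eqref{eq:one} by at most two bits. Hence $R\le\min\{\rho,\rho-\ell+R_K\}+\delta$. Letting $M\to\infty$ and then $\epsilon\to0$ completes the converse.

\subsection{Proof of Corollary~\ref{cor:indel}}
Put $\kappa=\frac1m\log(r_0m+1)$. If the boundaries between the outputs of successive $m$-letter blocks are marked, we obtain the model of Section~\ref{sec:model} over blocks. A final incomplete block affects the informations by only $O(M)$. Each read has at most $2^{\kappa L+O(1)}$ possible markings.

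For the converse, the marks can only help Bob, and they increase $I(\tW;\bZ^\circ_{[M]})$ by at most $\kappa ML+O(M)$. So \eqref{eq:start} holds for the marked model with key rate $R_K+\kappa$. This gives $C_s(R_K)\le C^{[m]}(R_K)+\kappa$.

For achievability, use the code for the marked model, with all rates measured per letter. Removing the marks cannot help Eve. Bob tries every marking in his typicality decoder, which multiplies the union bound by $2^{\kappa L+O(1)}$. To absorb this factor, first set to zero each of $\sigma,\tau$ that is at most $\kappa$. Then define $|\mc S|$ and $|\mc T|$ with $\kappa+\gamma$ in place of $\gamma$. If any rate remains positive, then $I(U;Y)$ exceeds $\kappa$ per letter, so random labels of $\lceil\sqrt L\rceil$ blocks can be decoded in the same way. These changes lower $\rho$ by at most $2\kappa$, and the leakage bound $\ell$ still holds. \hfill$\square$

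\section{Discussion}\label{sec:disc}
Index-based coding, shown in \cite{VK} to be optimal without noise, remains optimal with noise. In our scheme the index is part of the inner code. Whatever part of it is not carried by the cloud center acts as private randomness against Eve.

Two questions remain open. First, in our model all copies of a molecule seen by one reader carry the same errors. This is no restriction under Bernoulli sampling, but our theorems do not cover several independently corrupted reads of one molecule, as in \cite{WM}. Second, the formula for insertions and deletions is a limit and not a single-letter expression.

\appendices
\section{Proof of Lemma~\ref{lem:index}}\label{app:index}
Write $\imath=\imath(\pi;\bY|C)$ and $\jmath=\imath(\pi;\bY|C,A)$. Both are at most $L\log(r/\epsilon)$ in absolute value. Let $N_1=\lfloor M/L^c\rfloor$, so that $\log N_1=Lb+o(L)$. Let $S=(\pi^{(1)},\dots,\pi^{(N_1)})$ consist of fresh independent samples from $P_{\pi|C,A}$. Then \eqref{eq:hint} applies to $S$. Define
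\[
\hat P(\mathbf y)=\frac1{N_1}\sum_jP(\mathbf y|C,\pi^{(j)}),\qquad
\Lambda=\log\frac{\hat P(\bY)}{P(\bY|C)} .
\]
We have $\Lambda=\imath(S;\bY|C)+\log\frac{\hat P(\bY)}{P(\bY|C,S)}$, and the last ratio has mean at most $1$. The negative part of an information density has mean $O(1)$. Hence
\[
\E[\Lambda]^+\le I(S;\bY|C)+O(1)\le\delta L .
\]

Let $\alpha$ be the $P_{\pi|C,A}$-probability of the set of $\pi'$ with $P(\bY|C,\pi')\ge P(\bY|C,\pi)$. Fix $(C,A,\bY)$. If $\pi$ were drawn from $P_{\pi|C,A}$, the event $\alpha\le s$ would have probability at most $s$. The actual conditional law of $\pi$ has density $2^{\jmath}$ with respect to that law. So, for every integer $m$,
\[
\Pr\big\{\lceil\jmath\rceil=m,\ \alpha\le2^{-m-\sqrt L}\big\}\le2^{-\sqrt L}.
\]
There are $O(L)$ values of $m$. Thus $\alpha\ge2^{-\jmath-1-\sqrt L}$ with probability $1-o(1)$.

If also $\jmath\le\log N_1-2\sqrt L$, then $N_1\alpha\ge2^{\sqrt L-1}$. By Chebyshev's inequality, at least $N_1\alpha/2$ of the samples then lie in the set above, except with probability $o(1)$. In that case $\Lambda\ge\imath-\jmath-\sqrt L-2$. If instead $\jmath>\log N_1-2\sqrt L$, then $Lb-\jmath\le o(L)$.

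So $\min\{\imath,Lb\}-\jmath\le[\Lambda]^++o(L)$ outside an event of probability $o(1)$. Taking expectations proves the lemma. \hfill$\square$

\section{Proof of Lemma~\ref{lem:gen}}\label{app:gen}
We build a random low-degree map $F$ whose output on Gaussian noise approximates $\bY$. We repeatedly resample small blocks of this output, until the remaining information about $F$ is robust to erasures. Each resampling uses the conditional law of the \emph{current} approximation, so the errors of successive rounds add up without being amplified.

Identify the output alphabet with $\{0,\dots,r-1\}$. We choose $\alpha>0$ small in terms of $\epsilon$, then $\eta>0$ small in terms of $\alpha$, and then $L$ large. In this appendix, constants in $O(\cdot)$ depend only on $r$.

\subsection{Generators}
Let $\xi$ be a standard Gaussian vector in $\mathbb R^n$, and let $\Phi$ be the normal distribution function. A \emph{generator of degree $d$} is a map $F:\mathbb R^n\to\{0,\dots,r-1\}^L$ in which each coordinate is constant or has the form
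\begin{equation}\label{eq:gen}
F_l(\xi)=\#\{1\le y<r:\ p_{l,y}(\xi)<\Phi(\xi_{i(l)})\}.
\end{equation}
Here $p_{l,y}$ is a polynomial of degree at most $d$ that does not involve $\xi_{i(l)}$. It has $L^2$ norm at most $1$, and its coefficients in the orthonormal Hermite basis lie in $2^{-L}\mathbb Z$. If $d$ and $n/L$ are bounded, the logarithm of the number of generators is at most a polynomial in $L$.

Let $\xi^s$ be a copy of $\xi$ with coordinatewise correlation $1-s$. If $f_j$ is the degree-$j$ Hermite component of a function $f$, then
\begin{equation}\label{eq:hermite}
\E|f(\xi)-f(\xi^s)|^2=2\sum_j\big(1-(1-s)^j\big)\|f_j\|_2^2 .
\end{equation}
So $\Phi(\xi_{i(l)})-p_{l,y}(\xi)$ changes by $O((d+1)s)$ in mean square when $\xi$ is replaced by $\xi^s$. This variable has density at most $1$. By Chebyshev's inequality,
\begin{equation}\label{eq:stable}
\Pr\{F_l(\xi)\ne F_l(\xi^s)\}=O\big(((d+1)s)^{1/3}\big).
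\end{equation}

\subsection{The procedure}
All index sets below are chosen uniformly, with deterministic sizes, and independently of the other variables. Let $\mc R$ record the sets chosen so far. A star on $H$ or $I$ means conditioning on $C$, on $\mc R$, and on any random set or index under discussion.

Let $g(j)$ be the starred entropy of a random letter of $\bY$ given $j-1$ other random letters. It is nonincreasing and lies in $[0,\log r]$. Put $k^*=\lfloor\alpha^2L/(4\log r)\rfloor$. By the pigeonhole principle, there is an $a\le L$ with $a-2k^*\ge(1-\alpha)L$ and $g(a-2k^*)\le g(a)+\alpha$. Put $\lambda=g(a)$. For random sets $\cB\subset\cI$ with $a-k^*\le|\cI|\le a$ and $|\cB|\le k^*$, the chain rule gives
\begin{equation}\label{eq:window}
\lambda|\cB|\le H^*(Y_\cB|Y_{\IB})\le(\lambda+\alpha)|\cB| .
\end{equation}

Draw $\Gamma$ from $P_{\bY|C}$. We maintain a random set $\cI$ and a generator $F$ determined by $(C,\mc R,\Gamma)$. We put $Y'=F(\xi)$, with $\xi$ independent of $(C,\mc R,\Gamma)$. Initially $|\cI|=a$ and $F$ is the constant $\Gamma$. Let $\bar d$ be the least value of $\E\,d_H(Y'_\cI,Y_\cI)$ over couplings conditional on $(C,\mc R)$. Initially $\bar d=0$.

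Each round starts by choosing a block size. For a random $\cB\subset\cI$ of size $k$ and a random $l\in\cB$, let $g'(k)=H^*(Y'_l|Y'_{\IB})$. This is nondecreasing in $k$, and $H^*(Y'_\cB|Y'_{\IB})=\sum_{j\le k}g'(j)$. Put $k_i=\lfloor\eta^iL\rfloor$. Some $1\le i\le\lceil\eta^{-1}\log r\rceil$ has $g'(k_i)-g'(k_{i+1})\le\eta$, and we take $k=k_i\le k^*$. The block is then nearly a product:
\begin{equation}\label{eq:TC}
\chi:=k\,g'(k)-H^*(Y'_\cB|Y'_{\IB})\le k_{i+1}\log r+\eta k=O(\eta)k .
\end{equation}
We now perform the first of the following actions that applies.
\begin{enumerate}
\item \emph{Stop} if $H^*(Y'_\cB|Y'_{\IB},\Gamma)\ge(\lambda-2\alpha)k$.
\item \emph{Drop} the block, replacing $\cI$ by $\IB$, if $H^*(Y'_\cB|Y'_{\IB})\le(\lambda-\alpha)k$.
\item Otherwise $I^*(\Gamma;Y'_\cB|Y'_{\IB})\ge\alpha k$, and we \emph{refresh} the block as follows.
\end{enumerate}

\subsection{Refreshing a block}
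For $l\in\cB$, let $m_l$ be the conditional law of $Y'_l$ given $(C,\mc R,\cB,Y'_{\IB})$. We first show that $m_l$ is a noise-stable function of $\xi$.

Put $Y^1=F(\xi)$ and $Y^2=F(\xi^s)$, and let $m_l^1,m_l^2$ be the corresponding values of $m_l$. By \eqref{eq:stable}, we can choose $s>0$, depending only on $d,\eta,r$, so that $\E\,d_H(Y^1,Y^2)$, $H^*(Y^1|Y^2)$ and $H^*(Y^2|Y^1)$ are at most $\eta k$. We take $s$ so small that the last two bounds also hold for the restrictions to $\IB$.

Let $n_l^j$ be the law of $Y_l^j$ given $(C,\mc R,\cB,Y^1_{\IB},Y^2_{\IB})$. Both $Y^1$ and $Y^2$ have the same conditional law as $Y'$. Hence, for $j=1,2$, subadditivity of entropy gives
\[
\E\sum_{l\in\cB}\KL(n_l^j\|m_l^j)\le\chi+I^*(Y^j_\cB;Y^{3-j}_{\IB}\,|\,Y^j_{\IB})=O(\eta)k .
\]
Also $\E\sum_{l\in\cB}\|n_l^1-n_l^2\|_{\rm TV}\le\E\,d_H(Y^1,Y^2)\le\eta k$. Pinsker's inequality and the triangle inequality now give
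\begin{equation}\label{eq:cont}
\E\sum_{l\in\cB}\|m_l^1-m_l^2\|_{\rm TV}=O(\sqrt\eta)k .
\end{equation}

For fixed $(C,\mc R,\cB,\Gamma)$, the number $m_l(\{0,\dots,y-1\})$ is a function $f_{l,y}(\xi)\in[0,1]$. Let $p_{l,y}$ be its Hermite expansion, truncated at degree $d'=\max\{d,\lceil1/s\rceil\}$, with coefficients rounded toward zero. By \eqref{eq:hermite}, the discarded tail has squared norm at most $\E|f_{l,y}(\xi)-f_{l,y}(\xi^s)|$. The rounding error is $o(1)$. So \eqref{eq:cont} and the Cauchy--Schwarz inequality give
\[
\E\sum_{l\in\cB}\sum_y|f_{l,y}(\xi)-p_{l,y}(\xi)|=O(\eta^{1/4})k .
\]
Append $L$ new variables to $\xi$. For $l\in\cB$, redefine $F_l$ by \eqref{eq:gen}, with these polynomials and $i(l)=n+l$. This gives a generator of degree $d'$. Call its output $Y''$.

Using $f_{l,y}$ in place of $p_{l,y}$ would give an exact sample of $\prod_{l\in\cB}m_l$. That sample differs from $Y''_\cB$ in $O(\eta^{1/4})k$ places on average. By \eqref{eq:TC} and Marton's inequality, changing $O(\sqrt\eta)k$ further places on average turns it into a fresh sample $\hat Y_\cB$ from the conditional law of $Y'_\cB$ given $(C,\mc R,\cB,Y'_{\IB})$. Given these same variables, $\hat Y_\cB$ is independent of $\Gamma$.

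Thus $(Y'_{\IB},\hat Y_\cB)$ has the same conditional law as $Y'_\cI$, and it carries only $I^*(\Gamma;Y'_{\IB})$ bits about $\Gamma$. It agrees with $Y''_\cI$ outside $\cB$. By Fano's inequality on $\cB$, there is a $\zeta=\omega(O(\eta^{1/4}))$ such that replacing $Y'$ by $Y''$
\begin{itemize}
\item increases $\bar d$ by at most $\zeta k$;
\item decreases $H^*(Y'_\cI)$ by at most $\zeta k$;
\item decreases $I^*(\Gamma;Y'_\cI)$ by at least $(\alpha-\zeta)k\ge\alpha k/2$.
\end{itemize}

\subsection{Termination}
Dropping a block increases neither $\bar d$ nor $I^*(\Gamma;Y'_\cI)$. So the refreshed blocks have total size at most $2L\alpha^{-1}\log r$. Hence $\bar d\le\zeta'L$ at all times, where $\zeta'=2\zeta\alpha^{-1}\log r$.

The difference $H^*(Y'_\cI)-H^*(Y_\cI)$ starts at $0$ and, by Fano's inequality, never exceeds $L\omega(\zeta')$. By \eqref{eq:window}, each drop raises it by at least $\alpha k$. All the refreshes together lower it by at most $\zeta'L$. The dropped blocks therefore have total size at most $L(\omega(\zeta')+\zeta')/\alpha$. For small $\eta$ this is at most $k^*$, so \eqref{eq:window} remains applicable in every round.

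Every block size is at least a fixed positive fraction of $L$. So the procedure stops after a number of rounds bounded in terms of $\alpha,\eta,r$. The final values of $d$ and $n/L$ are bounded in the same terms. Consequently $\pi=(F,\cI)$ takes at most $2^{L^c}$ values, with $c$ depending only on $\epsilon$ and $r$.

\subsection{Conclusion}
Couple $Y_\cI$ to $Y'_\cI$ so as to attain $\bar d$. Then draw $\bX$ and the rest of $\bY$ from their true conditional law given $(C,Y_\cI)$. The triple $(C,\bX,\bY)$ has its original law and is independent of $\mc R$. Moreover, $\Gamma$ is independent of $(\bX,\bY)$ given $(C,\mc R,Y_\cI)$. In particular,
\begin{equation}\label{eq:c1}
I(\pi;\bX|C,\bY)=0 .
\end{equation}
Given $\pi$, the string $Y'=F(\xi)$ is independent of $C$. Hence
\begin{equation}\label{eq:c2}
I(C;\bY|\pi)\le H(\bY|Y',\pi)\le L\omega(\zeta')+\alpha L\log r .
\end{equation}

It remains to make $\pi$ conditionally independent of the channel noise. The ratio $H^*(Y'_\cB|Y'_{\IB},\Gamma)/|\cB|$ is a running average of a nondecreasing sequence. So the stopping inequality also holds for $|\cB|=k^*$. For this block size, \eqref{eq:window} and Fano's inequality give, for small $\eta$,
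\[
I^*(\Gamma;Y_\cB|Y_{\IB})\le3\alpha k^*+2L\omega(\zeta')\le4\alpha k^* .
\]
Since $\Gamma$ is independent of $\bX$ given $(C,\mc R,Y_\cI)$, adding $\bX$ to the conditioning can only decrease the left side.

The letters of $\bY$ are independent given $\bX$. So, when the letters of $Y_\cI$ are revealed in random order, the chain rule increments of $I^*(\Gamma;Y_\cI|\bX)$ are nondecreasing. The last $k^*$ increments average at most $4\alpha$. Therefore
\[
I(\pi;\bY|C,\bX)\le I^*(\Gamma;\bY|\bX)=I^*(\Gamma;Y_\cI|\bX)\le4\alpha L .
\]
Apply Marton's inequality conditionally on $(C,\bX,\pi)$. It gives a channel output $\tilde\bY$ with $(C,\pi)-\bX-\tilde\bY$ and $\E\,d_H(\bY,\tilde\bY)\le2\sqrt\alpha L$. Replacing $\bY$ by $\tilde\bY$ changes the left sides of \eqref{eq:c1} and \eqref{eq:c2} by at most $2L\omega(2\sqrt\alpha)$. For small $\alpha$ and $\eta$, both are then at most $\epsilon L$. \hfill$\square$

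\end{document}
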